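\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}

\title{The first encounter of two billiard particles via the ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dolgopyat and N\'andori showed that, for almost every ratio of speeds, the time until two
independent particles in a Sinai billiard come within distance $\eps$ is asymptotically
exponential. We give a short proof which uses no rate of mixing and works for every ratio of
positive speeds. We also correct a factor of two in the rate.
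\end{abstract}

\section{Result}

Small hard discs in a dispersing billiard hit the scatterers far more often than they hit each
other. One therefore expects them to lose their memory between mutual collisions, so that their
energies follow a Markov jump process. (See \cite{BGNST17,F26} for this rare interaction limit in
ball--piston models.) The most basic prediction of this picture is that the waiting time for the
first mutual collision is exponential. This was established by Dolgopyat and N\'andori
\cite{DN16}. Our purpose is to deduce it from the qualitative theory of dispersing billiards.

The table $\cD$ is obtained from $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ by removing finitely many
convex scatterers with disjoint closures, whose boundaries are $\mathcal C^3$ and have nonvanishing
curvature. As in \cite{DN16}, the horizon is finite. We write $\Phi^t$ for the unit speed billiard
flow on $\Omega=\cD\times\mathbb S^1$ and $\Pi_q$ for the projection to $\cD$. The flow preserves
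the probability measure $d\mu=dq\,d\varphi/(2\pi|\cD|)$.

Two particles with speeds $1$ and $\lambda$ are described by the flow
$\Psi^s=\Phi^s\times\Phi^{\lambda s}$, which preserves $\Prob=\mu\times\mu$. For
$x=(x_1,x_2)\in\Omega^2$, their distance on the torus at time $s$ is
\[
d(s)=d_x(s)=\|\Pi_q\Phi^s x_1-\Pi_q\Phi^{\lambda s}x_2\|.
\]
An \emph{encounter} is a time $s$ with $d(s)\le\eps$. Let $\mathcal A_{\lambda,t,\eps}$ be the set
of $x$ having an encounter in $[0,t]$, and let
\[
\rho(\lambda)=\frac1{2\pi|\cD|}\int_0^{2\pi}\sqrt{1-2\lambda\cos\varphi+\lambda^2}\,d\varphi
\]
be the mean relative speed divided by the area of the table.

\begin{theorem}\label{thm:main}
For every $\lambda\in(0,1]$ and every $T\ge0$,
\[
\lim_{\eps\to0}(\mu\times\mu)(\mathcal A_{\lambda,T/\eps,\eps})=1-e^{-2\rho(\lambda)T}.
\]
\end{theorem}

\begin{remark}
For almost every $\lambda$ this is Theorem 1 of \cite{DN16}, except that the exponent is printed
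there as $\rho(\lambda)T$. The factor $2$ is needed, because a disc of radius $\eps$ has cross
section $2\eps$. It is lost in the last display of the proof of \cite[Lemma 2]{DN16}, where the
$\eps$-neighborhood of a surface is given thickness $\eps$. The printed formula is correct if an
encounter is defined by $d(s)\le\eps/2$.
\end{remark}

\begin{remark}
The exponential law was conjectured by T.~Gilbert, as reported in \cite{DN16}. The proof in
\cite{DN16} uses a growth lemma for the flow, quantitative equidistribution of standard pairs
\cite{Ch07,BNST18}, and an induction over blocks of time with a second moment estimate in each
block. A null set of speeds is discarded in order to control short returns. None of these steps is
needed below.
\end{remark}

\section{Preliminaries}\label{sec:pre}

We use three classical facts about a single particle. Our reference is the textbook \cite{CM06}.

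\medskip\noindent\textbf{Mixing.}
The flow $\Phi^t$ is mixing (\cite{S70}, \cite[Chapter 6]{CM06}). For $\lambda>0$ the map $\Psi^1$
is thus a product of two mixing maps. We only use that it is ergodic.

\medskip\noindent\textbf{No focusing} (\cite[Chapters 2--4]{CM06}).
Almost every orbit is \emph{regular}, that is, has no grazing reflections. At a regular orbit the
position depends continuously on the initial condition, uniformly on bounded time intervals.

Fix an interior point $q\in\cD$. Let $t_1<t_2<\dots$ be the reflection times of $(q,\varphi)$, and
put $t_0=0$. Let $s\mapsto\gamma_n(s,\varphi)$ be the uniform straight motion on $\mathbb T^2$
which agrees with this orbit just after time $t_n$. The map $\gamma_n$ is $\mathcal C^1$ on the
open set where the first $n$ reflections are not grazing. The rays issuing from $q$ form a
dispersing wave front, which never focuses. In formulas,
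\begin{equation}\label{eq:nofocus}
\partial_\varphi\gamma_n\ne0\quad\text{and}\quad
\partial_\varphi\gamma_n\perp\partial_s\gamma_n\qquad\text{for } t_n<s\le t_{n+1}.
\end{equation}

\medskip\noindent\textbf{Stable manifolds} (\cite[Sections 4.11, 5.1, 5.2, 6.8]{CM06}).
There are constants $C_0,\kappa>0$ and a measurable partition of $\Omega$ (mod $0$) into open
$\mathcal C^1$ arcs $W$ of length less than $1/4$ with the following properties.
\begin{itemize}
\item[(S1)] $W$ has a parametrization $(q(u),\varphi(u))$ in which $q'(u)$ is a unit vector
orthogonal to the direction $\varphi(u)$, and $\varphi(u)$ is monotone.
\item[(S2)] $\|\Pi_q\Phi^sy-\Pi_q\Phi^sy'\|\le C_0e^{-\kappa s}$ for all $y,y'\in W$ and $s\ge0$.
\item[(S3)] The conditional measure of $\mu$ on $W$ is $p(u)\,du$, with $p$ positive and
continuous.
\end{itemize}
The arcs $W$ are pieces of the convergent wave fronts orthogonal to the rays that issue from a
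stable manifold $V$ of the collision map. Property (S3) is usually stated for $V$, and it passes to
$W$ by Fubini's theorem. Indeed, describe a phase point by its last reflection $y$ and the time $s$
elapsed since. Then $\mu$ is proportional to the product of $ds$ and the invariant measure of the
collision map, and the fronts are the graphs $s=\beta(y)+\mathrm{const}$, $y\in V$, for a
$\mathcal C^1$ function $\beta$ on $V$. The bound $1/4$ is arranged by cutting. We need no lower
bound on the lengths and no uniform bound on the densities.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Idea of the proof}

A waiting time is asymptotically exponential when starting just after an encounter gives the same
law as starting in equilibrium. The difficulty is that the first of these initial distributions is
concentrated near the diagonal $\{q_1=q_2\}$, so it becomes singular as $\eps\to0$.

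To remove the singularity, we move each particle to a random point of its own stable manifold. By
(S2) this hardly affects later encounters. On the other hand, the two stable manifolds project to
curves on the table which cross transversally, unless the velocities are parallel. Such a crossing
survives small perturbations, so it is not a rare event for two stable manifolds. As a result, the
density of the displaced pair converges in $L^1$ as $\eps\to0$. For a fixed density, the mean
ergodic theorem shows that the waiting time has the same asymptotic law as in equilibrium.

\begin{remark}
The comparison of return times with hitting times is the criterion of Hirata, Saussol and Vaienti
\cite{HSV99}. Conditioning on an exit from the target is familiar from work on the extremal index,
see \cite{FFT12}. The idea that ergodicity and compactness of densities in $L^1$ can replace decay
of correlations is due to Zweim\"uller \cite{Z22}, who obtains compactness by iterating the map.
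Moving points along stable manifolds goes back to Hopf's proof of ergodicity. In
\cite{Ch07,BNST18} singular measures are smeared over a small distance in this way before a
correlation bound is applied. The observation added here is that, for the diagonal, smearing over
whole local stable manifolds gives compactness directly. No result of these papers is used.
\end{remark}

From now on $\lambda\in(0,1]$ and $T$ are fixed, $\rho=\rho(\lambda)$, and $\eps$ is small.
Constants $C$ depend only on $\cD$, $\lambda$ and $T$. We write $x_i=(q_i,\varphi_i)$,
$v_i=(\cos\varphi_i,\sin\varphi_i)$ and $w=v_1-\lambda v_2$, and we identify $q_1-q_2$ with its
representative in $[-\frac12,\frac12)^2$. For a compact interval $I$ let $d(I)=\min_{s\in I}d(s)$.
The two events of interest are
\[
E_t=\{d([0,t])>\eps\},\qquad U_\eps=\{d([-\eps,0])\le\eps<d(0)\}.
\]
Thus $E_t$ is the complement of $\mathcal A_{\lambda,t,\eps}$, and $U_\eps$ says that the particles
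have just separated. In the absence of scatterers, $\eps^{-2}1_{U_\eps}$ would be equal to
\[
h_\eps(x)=\eps^{-2}\,1_{Q(w)}\Big(\frac{q_1-q_2}{\eps}\Big),\qquad
Q(w)=\Big\{z\in\mathbb R^2:\min_{0\le s\le1}|z-sw|\le1<|z|\Big\}.
\]

\subsection{Microscopic time}

We begin with three volume computations.

\begin{lemma}\label{lem:vol}
For every compact interval $I$ and every $a>0$,
\begin{itemize}
\item[(a)] $\Prob(d(I)\le a)\le Ca(|I|+a)$;
\item[(b)] $\Prob(|d(I)-\eps|\le\eps^2)\le C\eps^2(|I|+\eps)$;
\item[(c)] $\|\eps^{-2}1_{U_\eps}-h_\eps\|_{L^1(\Prob)}\to0$ and $\int h_\eps\,d\Prob\to2\rho$ as
$\eps\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split $I$ into at most $|I|/a+1$ intervals of length at most $a$. The function $d$ is
$2$-Lipschitz, so if $d\le a$ somewhere on one of them, then $d\le3a$ at its left endpoint. By
invariance of $\Prob$, this has probability $\Prob(d(0)\le3a)\le Ca^2$.

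For (b) and (c), note that the set $N=\{d(0)\le4\eps,\ \dist(q_2,\partial\cD)\le6\eps\}$ has measure
$O(\eps^3)$. On $\{d(0)\le4\eps\}\setminus N$ neither particle is reflected during $[-\eps,\eps]$,
so
\begin{equation}\label{eq:free}
d(s)=|q_1-q_2+sw|\qquad\text{for }|s|\le\eps.
\end{equation}

(b) Splitting $I$ as above, it suffices to prove the bound $C\eps^3$ for $I=[0,b]$ with $b\le\eps$.
The event then implies $d(0)\le4\eps$. Outside $N$ it says that the distance from $q_1$ to the
segment $q_2-[0,b]w$ lies in $[\eps-\eps^2,\eps+\eps^2]$. This confines $q_1$ to a set of area
$O(\eps^3)$.

(c) Both functions vanish unless $d(0)\le3\eps$, and by \eqref{eq:free} they agree outside $N$.
The set $Q(w)$ is the region swept out by a unit disc translated by $w$, with the initial disc
removed, so its area is $2|w|$. Integrating first in $q_1$ and then averaging $2|w|/|\cD|$ over the
angles, we get $\int h_\eps\,d\Prob=2\rho+O(\eps)$.
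\end{proof}

Particles which have just separated are unlikely to meet again within a bounded time.

\begin{lemma}\label{lem:short}
For every fixed $K>0$, \ $\displaystyle\lim_{\eps\to0}\int_{\{d([0,K])\le\eps\}}h_\eps\,d\Prob=0$.
\end{lemma}

\begin{proof}
\textbf{Step 1: exact returns.}
We show that for almost every $(q,\varphi_1,\varphi_2)$ the particles starting from
$(q,\varphi_1)$ and $(q,\varphi_2)$ satisfy $d(s)>0$ for all $s>0$. Fix an interior point $q$. We
may assume that both orbits are regular and that $\varphi_1\ne\varphi_2$.

Suppose that $d(s)=0$. Let $m$ and $n$ be the numbers of reflections of the two particles strictly
before this meeting, and let $e_1,e_2$ be the unit vectors in their incoming directions. Then
$(s,\varphi_1,\varphi_2)$ is a zero of
\[
F_{m,n}(s,\varphi_1,\varphi_2)=\gamma_m(s,\varphi_1)-\gamma_n(\lambda s,\varphi_2)\in\mathbb T^2.
\]
By \eqref{eq:nofocus}, the three partial derivatives at this zero are $e_1-\lambda e_2$ and nonzero
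multiples of $e_1^\perp$ and $e_2^\perp$. If $e_1$ and $e_2$ are not parallel, the last two span the
plane. If they are parallel, the first two do, unless $\lambda=1$ and $e_1=e_2$. That case does not
occur, since reversing time would give $\varphi_1=\varphi_2$.

Hence $DF_{m,n}$ has rank two. The zeros of rank two form a $\mathcal C^1$ manifold of dimension
one, whose projection to the $(\varphi_1,\varphi_2)$ torus has zero area. Taking the union over $m$
and $n$ proves the claim.

\textbf{Step 2: approximate returns.}
Substitute $q_2=q$ and $q_1=q+\eps z$. The Jacobian cancels the factor $\eps^{-2}$ in $h_\eps$, and
$z\in Q(w)$ implies $|z|\le3$. By bounded convergence, it is enough to fix $(q,\varphi_1,\varphi_2)$
as in Step 1 and $z\in Q(w)$, and to show that $d([0,K])>\eps$ for small $\eps$.

There is $s_0>0$ such that $d(s)=|\eps z+sw|$ on $[0,s_0]$ for all small $\eps$. The right hand side
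is convex in $s$. It is at most $\eps$ for some $s<0$ and exceeds $\eps$ at $s=0$, so it exceeds
$\eps$ for all $s\ge0$. On $[s_0,K]$ the function $d$ converges uniformly as $\eps\to0$, and its
limit is continuous and positive by Step 1.
\end{proof}

\subsection{Macroscopic time}

Let $\cS$ be the $\sigma$-algebra of the partition of $\Omega^2$ into products $W_1\times W_2$ of
stable manifolds, and put
\[
g_\eps=\E(h_\eps\mid\cS).
\]
The next two lemmas say that $g_\eps$ has a limit, and that it can replace $h_\eps$ up to time
$T/\eps$.

\begin{lemma}\label{lem:conv}
As $\eps\to0$, the functions $g_\eps$ converge in $L^1(\Prob)$ to a function $g$ with
$\int g\,d\Prob=2\rho$.
\end{lemma}

\begin{proof}
The value of the integral follows from Lemma \ref{lem:vol}(c), so we only have to show that
$g_\eps$ is Cauchy. Conditional expectation is a contraction of $L^1$. We may therefore change
$h_\eps$ by an error which is arbitrarily small in $L^1$, uniformly in $\eps$.

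\textbf{Step 1: two approximations.}
For a function $H$ on $\mathbb R^2\times\mathbb S^1\times\mathbb S^1$ write
\[
H_\eps(x)=\eps^{-2}H\Big(\frac{q_1-q_2}\eps,\varphi_1,\varphi_2\Big).
\]
Then $\|H_\eps\|_{L^1(\Prob)}\le C\|H\|_{L^1}$, and $h_\eps$ is of this form with $H\in L^1$. Pairs
of parallel directions form a null set. By approximation and a partition of unity, we may thus
assume that $H$ is continuous with compact support in $\mathbb R^2\times\Theta_1\times\Theta_2$,
where $\Theta_1,\Theta_2$ are open arcs shorter than $\pi$ and
\[
|\sin(\varphi_1-\varphi_2)|\ge\eta>0\qquad\text{on }\Theta_1\times\Theta_2.
\]

For a point of $\Omega$, let $p$ be the value there of the density in (S3), and let $r$ be its
distance, in the parameter $u$, from the ends of its stable manifold. Put
\[
\chi=\min\{1,k/p\}\cdot\min\{1,(kr-1)_+\}.
\]
On each $W$ the function $\chi$ is continuous with compact support, and $\chi p\le k$. Moreover,
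$\chi\to1$ almost everywhere as $k\to\infty$. The integral of $|H_\eps|$ over either particle, with
the other one fixed, is bounded by a constant $C_H$ independent of $\eps$. Hence
\[
\big\|H_\eps\,(1-\chi(x_1)\chi(x_2))\big\|_{L^1(\Prob)}\le2C_H\int(1-\chi)\,d\mu ,
\]
which is small for large $k$. It remains to treat $H_\eps\,\chi(x_1)\chi(x_2)$ with $H$ and $k$
fixed.

\textbf{Step 2: change of variables.}
Fix $W_1,W_2$, parametrized as in (S1). The sets $J_i=\{u:\varphi_i(u)\in\Theta_i\}$ are open
intervals, possibly empty. On $J_1\times J_2$ consider the map
\[
Z(u_1,u_2)=q_1(u_1)-q_2(u_2)\in\mathbb T^2.
\]
Its Jacobian has absolute value $|\sin(\varphi_1-\varphi_2)|\ge\eta$. It is also injective. Indeed,
the arcs $q_i(J_i)$ are simple and shorter than $1/4$, so two points with the same image would give
a nonzero chord of the first arc equal to a chord of the second. Every chord of a plane arc is
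parallel to one of its tangents, whereas by (S1) no tangent of the first arc is parallel to a
tangent of the second. Thus $Z$ is a diffeomorphism onto an open set.

Define
\[
G(z,y)=\frac{H(z,\varphi_1(u_1),\varphi_2(u_2))\,(\chi p)(u_1)\,(\chi p)(u_2)}
{|\sin(\varphi_1(u_1)-\varphi_2(u_2))|}\qquad\text{if }y=Z(u_1,u_2),
\]
and $G(z,y)=0$ if $y$ is not in the image of $Z$. The numerator is continuous and has compact
support in $J_1\times J_2$, so $G$ is continuous in $y$. Also, $|G|\le k^2\|H\|_\infty/\eta$, and
$G$ vanishes for $z$ outside a ball that depends only on $H$. Substituting $Z=\eps z$, we find that
on $W_1\times W_2$
\[
\E\big(H_\eps\,\chi(x_1)\chi(x_2)\mid\cS\big)=\int G(z,\eps z)\,dz
\ \longrightarrow\ \int G(z,0)\,dz .
\]
These integrals are bounded uniformly in $W_1$, $W_2$ and $\eps$. Hence the convergence also holds
in $L^1(\Prob)$.
\end{proof}

\begin{lemma}\label{lem:slide}
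$\displaystyle\int_{E_t}(h_\eps-g_\eps)\,d\Prob\to0$ as $\eps\to0$, uniformly in $t\in[0,T/\eps]$.
\end{lemma}

\begin{proof}
Choose $x$ according to $\Prob$. Then choose $x'$ according to the conditional measure on the set
$W_1\times W_2$ containing $x$. For every event $B$ we have
\begin{equation}\label{eq:resample}
\E\big(h_\eps(x)1_B(x')\big)=\int_Bg_\eps\,d\Prob ,
\end{equation}
and (S2) gives
\[
|d_x(s)-d_{x'}(s)|\le\delta(s):=2C_0e^{-\kappa\lambda s}\qquad\text{for }s\ge0.
\]
Fix an integer $K\ge1$ and let $\ell=\eps^{-1/2}$. For small $\eps$ we have $\ell>K$ and
$\delta(\ell)\le\eps^2$. Let $B$ be the union of the three events
\[
\{d([0,\ell])\le2\eps\},\qquad
\{d(s)\le2\delta(s)\text{ for some }s\ge K\},\qquad
\{|d([\ell,t])-\eps|\le\eps^2\},
\]
the third being omitted if $t\le\ell$. We bound the first by Lemma \ref{lem:vol}(a), the second by
the same estimate on each interval $[n,n+1]$ with $n\ge K$, and the third by
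Lemma \ref{lem:vol}(b). This gives
\begin{equation}\label{eq:bad}
\Prob(B)\le C\big(\eps^{1/2}+e^{-\kappa\lambda K}+\eps\big).
\end{equation}

Suppose that $d_x([0,K])>\eps$ and $x'\notin B$. For $s\in[K,\ell]$ we have
\[
d_x(s)\ge d_{x'}(s)-\delta(s)>2\max\{\eps,\delta(s)\}-\delta(s)\ge\eps .
\]
So neither $x$ nor $x'$ has an encounter in $[0,\ell]$. If $t>\ell$, the numbers $d_x([\ell,t])$ and
$d_{x'}([\ell,t])$ differ by at most $\eps^2$, and the second is more than $\eps^2$ away from
$\eps$. They therefore lie on the same side of $\eps$. In all cases $x\in E_t$ if and only if
$x'\in E_t$.

Applying \eqref{eq:resample} to $E_t$ and to $B$, we conclude that
\begin{align*}
\Big|\int_{E_t}(h_\eps-g_\eps)\,d\Prob\Big|
&\le\E\big(h_\eps(x)\,|1_{E_t}(x)-1_{E_t}(x')|\big)\\
&\le\int_{\{d([0,K])\le\eps\}}h_\eps\,d\Prob+\|g_\eps-g\|_{L^1(\Prob)}+\int_Bg\,d\Prob .
\end{align*}
The first two terms tend to zero by Lemmas \ref{lem:short} and \ref{lem:conv}. Since $g$ is
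integrable, \eqref{eq:bad} makes the third arbitrarily small, uniformly in $t$, when $K$ is large
and $\eps$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The theorem is a consequence of the following asymptotic independence of $U_\eps$ and $E_t$.

\begin{proposition}\label{prop:main}
As $\eps\to0$, uniformly in $t\in[0,T/\eps]$,
\[
\Prob(U_\eps\cap E_t)=2\rho\,\eps^2\,\Prob(E_t)+o(\eps^2).
\]
\end{proposition}

To see this, let $S(t)=\Prob(E_t)$. By invariance, $S(t+\eps)=\Prob(d([-\eps,t])>\eps)$. Therefore
\[
S(t+\eps)=S(t)-\Prob(U_\eps\cap E_t)=(1-2\rho\eps^2)\,S(t)+o(\eps^2).
\]
Iterate this $n=\lfloor T/\eps^2\rfloor$ times, starting from $t=T/\eps-n\eps\in[0,\eps)$, where
$S(t)=1-O(\eps^2)$ by Lemma \ref{lem:vol}(a). The errors add up to $o(1)$, so
\[
S(T/\eps)=(1-2\rho\eps^2)^n+o(1)\longrightarrow e^{-2\rho T},
\]
which is Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:main}]
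All errors below are uniform in $t\in[0,T/\eps]$. Lemmas \ref{lem:vol}(c), \ref{lem:slide} and
\ref{lem:conv}, applied in this order, give
\[
\eps^{-2}\,\Prob(U_\eps\cap E_t)=\int_{E_t}g\,d\Prob+o(1).
\]
Fix an integer $j\ge0$. A point in the symmetric difference of $E_t$ and $\Psi^{-j}E_t$ has an
encounter in $[0,j]$ or in $[t,t+j]$. By Lemma \ref{lem:vol}(a), such points have measure $o(1)$.
Since $g$ is integrable, it follows that for every fixed $L$
\[
\int_{E_t}g\,d\Prob
=\frac1L\sum_{j=0}^{L-1}\int_{\Psi^{-j}E_t}g\,d\Prob+o(1)
=\int_{E_t}\Big(\frac1L\sum_{j=0}^{L-1}g\circ\Psi^{-j}\Big)d\Prob+o(1).
\]
The average in parentheses does not depend on $\eps$ or $t$. By the mean ergodic theorem it
converges in $L^1(\Prob)$, as $L\to\infty$, to the constant $\int g\,d\Prob=2\rho$. Letting first
$\eps\to0$ and then $L\to\infty$, we obtain $\int_{E_t}g\,d\Prob=2\rho\,\Prob(E_t)+o(1)$.
\end{proof}

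\begin{thebibliography}{99}

\bibitem{BGNST17}
P.~B\'alint, T.~Gilbert, P.~N\'andori, D.~Sz\'asz, I.~P.~T\'oth,
On the limiting Markov process of energy exchanges in a rarely interacting ball-piston gas,
\emph{J. Stat. Phys.} \textbf{166} (2017), 903--925.

\bibitem{BNST18}
P.~B\'alint, P.~N\'andori, D.~Sz\'asz, I.~P.~T\'oth,
Equidistribution for standard pairs in planar dispersing billiard flows,
\emph{Ann. Henri Poincar\'e} \textbf{19} (2018), 979--1042.

\bibitem{Ch07}
N.~Chernov,
A stretched exponential bound on time correlations for billiard flows,
\emph{J. Stat. Phys.} \textbf{127} (2007), 21--50.

\bibitem{CM06}
N.~Chernov, R.~Markarian,
\emph{Chaotic Billiards},
Math. Surveys Monogr. \textbf{127}, Amer. Math. Soc., 2006.

\bibitem{DN16}
D.~Dolgopyat, P.~N\'andori,
The first encounter of two billiard particles of small radius,
arXiv:1603.07590 (2016).

\bibitem{F26}
Fourier's law in the rare-collision limit of a ball-piston chain with stochastic boundary baths,
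preprint, arXiv:2612.23908 (2026).

\bibitem{FFT12}
A.~C.~M.~Freitas, J.~M.~Freitas, M.~Todd,
The extremal index, hitting time statistics and periodicity,
\emph{Adv. Math.} \textbf{231} (2012), 2626--2665.

\bibitem{HSV99}
M.~Hirata, B.~Saussol, S.~Vaienti,
Statistics of return times: a general framework and new applications,
\emph{Comm. Math. Phys.} \textbf{206} (1999), 33--55.

\bibitem{S70}
Ya.~G.~Sinai,
Dynamical systems with elastic reflections,
\emph{Russian Math. Surveys} \textbf{25} (1970), no.~2, 137--189.

\bibitem{Z22}
R.~Zweim\"uller,
Hitting times and positions in rare events,
\emph{Ann. H. Lebesgue} \textbf{5} (2022), 1361--1415.

\end{thebibliography}

\end{document}
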